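\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\operatorname{OPT}_{\mathrm{LIN}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\acy}{\operatorname{acy}}
\newcommand{\dn}{d_{\mathrm{NNI}}}
\newcommand{\parity}{\mathrm{Parity}}

\title{Hardness of Approximation of the\\ Nearest Neighbor Interchange Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{nearest neighbor interchange} (NNI) distance between two phylogenetic trees is the least number of local subtree exchanges that turn one into the other. By 1997 it was known to be NP-hard to compute and approximable within a factor of $O(\log n)$ on $n$ leaves, which left open whether it has a polynomial-time approximation scheme. We show that it has none unless P = NP. Our reduction starts from MAX-E3-LIN-2 and adapts the majority decoding recently used for the Ulam median. It gives hardness within $21/20-\varepsilon$ and excludes an additive approximation scheme. It also has almost linear size, so under the Exponential Time Hypothesis this approximation requires time $2^{n^{1-o(1)}}$. Combined with known hardness results for graph problems, the same tree construction raises the factor to $4/3-\varepsilon$, and to $2-\varepsilon$ under the Unique Games Conjecture.
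\end{abstract}

\section{Introduction}\label{sec:introduction}

Different genes, or different inference methods applied to the same data, often produce different evolutionary trees for one set of species. Measuring how far apart two such trees are is a basic task in phylogenetics. A common approach is to fix an elementary rearrangement and to count how many rearrangements separate the two trees.

This paper concerns the most local of these operations. An internal edge of a binary tree has two subtrees at each end, and a \emph{nearest neighbor interchange} (NNI) exchanges a subtree at one end with a subtree at the other. The \emph{NNI distance} is the least number of such moves that transform one leaf-labeled tree into another. It was introduced by Robinson~\cite{Robinson71} and by Moore, Goodman and Barnabas~\cite{MGB73}, and the move is a standard step of tree-search heuristics. It is also the unordered, leaf-labeled counterpart of the rotation distance between binary search trees~\cite{CW82}.

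The complexity of the NNI distance was unresolved for about twenty-five years, until DasGupta, He, Jiang, Li, Tromp and Zhang~\cite{DHJLTZ97,DHJLTZ00} proved that computing it is NP-hard. On the algorithmic side, any two trees on $n$ leaves are $O(n\log n)$ moves apart~\cite{CW82}, and this is tight~\cite{STT92}. Li, Tromp and Zhang~\cite{LTZ96} gave an $O(\log n)$-approximation, and a shortest sequence can be found in time $2^{O(d)}\mathrm{poly}(n)$ when the distance is $d$~\cite{DHJLT99,DHJLTZ00}. DasGupta et al.\ raised the question of how well the distance can be approximated. Since then, the variant for ranked trees has been solved in polynomial time~\cite{CG21}, and rotation distance has been proved NP-hard~\cite{Dorfer26}. For the NNI distance itself, to our knowledge, no published result excludes a polynomial-time approximation scheme (PTAS).

We exclude one. Our decoding step is adapted from the recent proof by Azgor, Chakraborty, Le, Das and Nguyen~\cite{ACLDN26} that the Ulam median of four permutations has no PTAS. That proof builds on the NP-hardness proof of Habib~\cite{Habib26}; see also the joint paper~\cite{ACLDHN26}.

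\subsection{Our results}

Throughout, $n$ is the number of leaves. Every result holds for both rooted and unrooted trees. The first theorem settles the question above.

\begin{restatable}{theorem}{MainTheorem}\label{thm:main}
For every $\varepsilon>0$, approximating the NNI distance within a factor of $21/20-\varepsilon$ is NP-hard. In particular, the NNI distance has no PTAS unless P = NP.
\end{restatable}

The gap in our instances is proportional to the number of leaves, so additive approximation is hard as well.

\begin{restatable}{theorem}{AdditiveTheorem}\label{thm:additive}
For every $0<\varepsilon<1/14$, approximating the NNI distance with additive error $\varepsilon n$ is NP-hard.
\end{restatable}

A system of $q$ equations becomes a pair of trees with only $O(q\log q)$ leaves. This yields an almost exponential lower bound on the running time.

\begin{restatable}{theorem}{ETHTheorem}\label{thm:eth}
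Assume the Exponential Time Hypothesis, and let $\varepsilon>0$ and $0<\eta<1$. No algorithm approximates the NNI distance within a factor of $21/20-\varepsilon$ in time $2^{O(n^{1-\eta})}$, or in time $2^{O(d^{1-\eta})}\mathrm{poly}(n)$, where $d$ is the distance.
\end{restatable}

Thus the exponent of the exact $2^{O(d)}\mathrm{poly}(n)$-time algorithm is optimal up to a factor of $d^{o(1)}$, even if a small constant relative error is allowed.

If we give up control of the instance size, our tree construction can be applied to stronger hardness results. We obtain two larger factors in this way.

\begin{restatable}{theorem}{CoverTheorem}\label{thm:cover}
If the NNI distance has a polynomial-time $\gamma$-approximation, then minimum vertex cover has a polynomial-time $(3\gamma-2+\eta)$-approximation for every $\eta>0$.
\end{restatable}

Vertex cover is NP-hard to approximate within any factor below $\sqrt2$~\cite{KMS23}, and a recent preprint~\cite{OpenAI26} proves this for every factor below $2$. Unless P = NP, the first result excludes a $\gamma$-approximation of the NNI distance for $\gamma<(2+\sqrt2)/3\approx1.138$, and the second excludes it for $\gamma<4/3$. Only the factor $4/3$ depends on that preprint.

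\begin{restatable}{theorem}{UGTheorem}\label{thm:ug}
Assume the Unique Games Conjecture. For every $\varepsilon>0$, approximating the NNI distance within a factor of $2-\varepsilon$ is NP-hard.
\end{restatable}

These theorems do not decide whether some constant-factor approximation exists.

\subsection{Technical overview}

\paragraph{Approximation hardness of the NNI distance.}
Our encoding of equations resembles that of Azgor et al.~\cite{ACLDN26}, whose majority decoding we adapt. They encode a parity equation by four copies of a local gadget, one for each vector of a parity class, so that the total score depends only on whether the equation holds. They reduce every candidate solution to a partition of the symbols. They then decode an arbitrary partition by majority vote, and show that the consistency gadget takes back whatever an inconsistent partition gains. The outcome is an affine relation between the two optima. Their gadgets are scored by longest common subsequences, whereas ours are scored by NNI moves.

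Our basic object is a \emph{leg}, a long path with one leaf attached to each vertex. In the first tree, some \emph{tokens} sit at the far end of the leg. In the second tree, the leg is reversed and different tokens sit at its far end. If the incoming tokens are already available, a single pass along the leg installs them, reverses the leg and frees the outgoing tokens. Otherwise we use one pass to free the outgoing tokens and a second pass later. Legs are the vertices of a digraph and tokens are its arcs, so the legs handled in one pass can be any set that induces no directed cycle.

We must show that no other use of the moves does much better. A move changes the leaf bipartition of exactly one edge, so we can follow each edge through the sequence and ask whether it changes once or more than once. The edges that change once must do so in an order dictated by the digraph. This reduces every sequence to a partition of the legs, which is the job done by the anchor block in~\cite{ACLDN26}.

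Counting the edges that change once, by means of acyclic sets in a conflict digraph of a blown-up instance, is an idea of Bjerkevik, Kleist, Ueckerdt and Vogtenhuber~\cite{BKUV25} for flips of plane spanning trees. Dorfer~\cite{Dorfer26} used it for rotation distance. A similar choice between one move and two occurs in blocks-world planning~\cite{GN92}. In the two flip problems, planarity restricts the conflict digraph. We show that phylogenies realize an arbitrary digraph, with one leaf and a logarithmic number of extra moves per arc.

Each equation now receives four legs, indexed by a parity class. Each variable receives two legs, and its value records which of them is handled before the equation legs and which after. Using both values of a variable closes a cycle through its two legs. The extra pass that this forces pays for all the minority occurrences. The gadget needs a constant number of tokens per occurrence, however often a variable occurs, and this keeps the reduction almost linear. The proof is in Section~\ref{sec:hardness}.

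\paragraph{Larger factors.}
The passage from digraphs to trees does not depend on the equations. In Section~\ref{sec:larger} we apply it to hard instances of vertex cover and of directed feedback vertex set.

\section{Preliminaries}\label{sec:preliminaries}

\noindent\textbf{Notations.} We write $[m]=\{1,\dots,m\}$, and logarithms are to base two. For a function $\ell$ on a finite set and a subset $S$, we write $\ell(S)=\sum_{v\in S}\ell(v)$.

\paragraph{Phylogenies and NNI distance.}
A \emph{phylogeny} on a set $\Lambda$ of $n\ge3$ labels is an unrooted tree whose leaves are in bijection with $\Lambda$ and whose other vertices have degree three. It has $n-3$ \emph{internal} edges, that is, edges not incident to a leaf. A \emph{move on} an internal edge exchanges one of the two subtrees at one end of the edge with one of the two at the other end. Moves are reversible, and $\dn(T,T')$ is the least number of moves that turn $T$ into $T'$.

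Fix a leaf $\rho$. Deleting $\rho$ and rooting at its neighbor identifies the phylogenies on $\Lambda$ with the rooted binary trees on $\Lambda\setminus\{\rho\}$, and we use the rooted form from now on. We write $(P,Q)$ for the tree whose root has the subtrees $P$ and $Q$. Children are unordered, so $(P,Q)=(Q,P)$. A move replaces a subtree
\[
 ((P,Q),R)\qquad\text{by}\qquad((P,R),Q),
\]
and it is a move on the edge above $(P,Q)$. This is also the definition of an NNI move for rooted trees, so the rooted and unrooted problems are equivalent.

The \emph{cluster} of an internal edge is the set of leaves below it. Two sets \emph{cross} if they intersect and neither contains the other. In the move above, we identify the edge above $(P,Q)$ with the edge above $(P,R)$, and every other edge with the edge that has the same leaves below it. Edges therefore keep their identity along a sequence of moves. The following facts are immediate.
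\begin{enumerate}[label=(F\arabic*)]
\item\label{f:laminar} Distinct internal edges of one tree have distinct clusters, and these do not cross.
\item\label{f:move} A move on $e$ replaces the cluster of $e$ by a set that crosses it, and changes no other cluster.
\end{enumerate}

For a tree $P$ and further leaves $c_1,\dots,c_k$, let
\[
 P\cdot c_1c_2\cdots c_k:=(\cdots((P,c_1),c_2)\cdots,c_k),
\]
which is $P$ when $k=0$. For a proper subtree $Q$ of $U$, let $U-Q$ be the tree obtained by deleting $Q$ and suppressing its parent. We use two elementary sequences of moves.

\begin{lemma}\label{lem:elementary}
\begin{enumerate}[label=(\alph*)]
\item If the root of a subtree $Q$ has depth $t\ge1$ in $U$, then $t-1$ moves turn $U$ into $(U-Q,Q)$.
\item For every $k\ge0$, $k$ moves turn $(P\cdot c_1\cdots c_k,\ Q)$ into $(P,\ Q\cdot c_k\cdots c_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $t=1$, then $U=(U-Q,Q)$. If $t\ge2$, the subtree at the grandparent of $Q$ has the form $((P,Q),R)$. Replacing it by $((P,R),Q)$ decreases the depth of $Q$ by one and preserves $U-Q$.

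(b) One move turns $((P',c),Q')$ into $(P',(Q',c))$. Apply it with $c=c_k,\dots,c_1$ in turn.
\end{proof}

\paragraph{Acyclic sets.}
Let $D=(V,A)$ be a digraph with positive integer \emph{lengths} $\ell(v)$ on its vertices. A set $S\subseteq V$ is \emph{acyclic} if it induces no directed cycle, where two opposite arcs count as a cycle. Let $\acy(D,\ell)$ be the maximum of $\ell(S)$ over acyclic sets $S$. We call a nonempty digraph \emph{admissible} if it has no loops or repeated arcs and every vertex has both an incoming and an outgoing arc.

\paragraph{Approximation scheme.}
A \emph{$\gamma$-approximation} outputs a sequence of at most $\gamma\,\dn(T,T')$ moves that turns $T$ into $T'$. An approximation with \emph{additive error} $\varepsilon n$ may use $\dn(T,T')+\varepsilon n$ moves. A PTAS is a polynomial-time $(1+\varepsilon)$-approximation for each fixed $\varepsilon>0$. Theorems~\ref{thm:main}--\ref{thm:eth} and~\ref{thm:ug} are proved by gap reductions, so they also apply to algorithms that only estimate the distance.

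\paragraph{MAX-E3-LIN-2.}
An instance $\mathcal E$ is a list of $q$ equations
\[
 E_j:\quad x_{j,1}\oplus x_{j,2}\oplus x_{j,3}=\lambda_j\qquad(j\in[q])
\]
over a set $\mathcal X$ of Boolean variables. We allow a variable to repeat within an equation. An \emph{occurrence} of $x$ is a pair $(j,t)$ with $x_{j,t}=x$, and $\occ(x)$ is the number of occurrences of $x$. We assume $\occ(x)\ge1$, and we have $\sum_x\occ(x)=3q$. For $F:\mathcal X\to\{0,1\}$, let $\val(F)$ be the number of equations that $F$ satisfies, and let $\OPT(\mathcal E)=\max_F\val(F)$.

\begin{theorem}[H{\aa}stad~\cite{Hastad01}; size bound by Moshkovitz and Raz~\cite{MR10}]\label{thm:lin}
For every fixed $\delta>0$, there is a polynomial-time reduction that maps a 3SAT formula of size $N$ to an instance $\mathcal E$ with $q\le N^{1+o(1)}$ equations such that
\begin{itemize}
\item if the formula is satisfiable, then $\OPT(\mathcal E)\ge(1-\delta)q$, and
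\item otherwise $\OPT(\mathcal E)\le(1/2+\delta)q$.
\end{itemize}
\end{theorem}

By the sparsification lemma~\cite{IPZ01}, the Exponential Time Hypothesis implies that 3SAT on formulas of size $N$ cannot be solved in time $2^{N^{1-\eta}}$ for any fixed $\eta>0$.

\section{Hardness of Approximation for NNI Distance}\label{sec:hardness}

This section proves the following theorem, together with its additive and running-time versions.

\MainTheorem*

The reduction has two stages. The \emph{equation gadget} and the \emph{variable-consistency gadget} form a digraph with vertex lengths. This digraph is then turned into two trees, each consisting of \emph{legs} joined by a shallow \emph{hub}.

\subsection{A key component: a parity-sensitive local gadget}\label{subsec:parity}

For $\mathbf r\in\{0,1\}^3$ let $\parity(\mathbf r)=r_1\oplus r_2\oplus r_3$, and for $\lambda\in\{0,1\}$ let
\[
 R_\lambda:=\{\mathbf r\in\{0,1\}^3:\parity(\mathbf r)=\lambda\}.
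\]
Azgor et al.~\cite{ACLDN26} exploit the fact that every translate of $R_\lambda$ is a whole parity class. Hence, for any local score $g$ on $\{0,1\}^3$, the sum $\sum_{\mathbf r\in R_\lambda}g(\mathbf f\oplus\mathbf r)$ depends on $\mathbf f$ only through its parity. In our trees, the copy indexed by $\mathbf r$ is a leg. It saves a pass when $\mathbf r$ agrees with the assignment in all three positions. The relevant score is therefore $g(\mathbf u)=1$ for $\mathbf u=(0,0,0)$ and $g(\mathbf u)=0$ otherwise.

\begin{lemma}\label{lem:parity}
Let $\lambda\in\{0,1\}$ and $\mathbf f\in\{0,1\}^3$. The sum $\sum_{\mathbf r\in R_\lambda}g(\mathbf f\oplus\mathbf r)$ is $1$ if $\parity(\mathbf f)=\lambda$ and $0$ otherwise. Moreover, $|R_\lambda|=4$, and each coordinate takes each value on exactly two vectors of $R_\lambda$.
\end{lemma}

\begin{proof}
The only possible nonzero term has $\mathbf r=\mathbf f$, and it is present exactly when $\mathbf f\in R_\lambda$. Any two coordinates of a vector in $R_\lambda$ can be chosen freely, and they determine the third.
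\end{proof}

So the four legs of an equation will need seven passes if it is satisfied and eight if it is not. With this choice of $g$, the copies correspond to the satisfying assignments of the equation, as in the reduction of Feige et al.~\cite{FGLSS96}. That reduction joins all inconsistent pairs of copies. We instead enforce consistency between equations through a gadget of linear size.

\subsection{The reduction}\label{subsec:reduction}

Let $\mathcal E$ be an instance with $q$ equations, and let $L$ be a positive integer, to be fixed in Subsection~\ref{subsec:final}. We first define a digraph $D_{\mathcal E}$ and lengths $\ell$.

\paragraph{Equation gadget.}
For each $j\in[q]$ and $\mathbf r\in R_{\lambda_j}$, create a \emph{copy} $z_{j,\mathbf r}$, which is a vertex of length $2L$. We call $r_t$ the \emph{polarity} of the occurrence $(j,t)$ in this copy. Join every two of the four copies of $E_j$ by arcs in both directions.

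\paragraph{Variable-consistency gadget.}
For each $x\in\mathcal X$, create two vertices $y_x^0$ and $y_x^1$, each of length $L\cdot\occ(x)$. For each copy $z_{j,\mathbf r}$ and each $t\in[3]$, put $x=x_{j,t}$ and $p=r_t$, and add the arcs
\[
 y_x^{p}\longrightarrow z_{j,\mathbf r}\longrightarrow y_x^{1-p}.
\]
An arc that arises more than once is kept only once.

By Lemma~\ref{lem:parity}, every occurrence appears with both polarities. So $y_x^0$ and $y_x^1$ have incoming and outgoing arcs, and $D_{\mathcal E}=(V,A)$ is admissible. Counting gives
\begin{equation}\label{eq:sizes}
 |V|\le10q,\qquad |A|\le36q,\qquad \ell(V)=8qL+6qL=14qL.
\end{equation}

\paragraph{Legs, hub and input trees.}
The second stage applies to any admissible digraph $D=(V,A)$ with lengths $\ell$. We keep this generality through Subsection~\ref{subsec:lower}. Write $\ell_v=\ell(v)$ and $W=\ell(V)$, and note that $|V|\ge2$. The leaves are $\rho$, one \emph{token} for each arc, and leaves $c_{v,1},\dots,c_{v,\ell_v}$ for each $v\in V$. We identify each token with its arc. The number of leaves is
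\begin{equation}\label{eq:leaves}
 n=W+|A|+1.
\end{equation}
Let $O_v$ and $I_v$ be the sets of arcs leaving and entering $v$. They are nonempty and disjoint. Fix any rooted binary tree $P_v$ on $O_v$ and any rooted binary tree $Q_v$ on $I_v$. The \emph{initial leg} and the \emph{final leg} of $v$ are
\[
 U_v:=P_v\cdot c_{v,1}c_{v,2}\cdots c_{v,\ell_v},
 \qquad
 U'_v:=Q_v\cdot c_{v,\ell_v}\cdots c_{v,2}c_{v,1}.
\]

We join the legs as follows. Call the tokens and the leaves $c_{v,1}$ \emph{keys}, and fix a linear order on the keys. Let
\[
 h:=\lceil\log(|V|+|A|)\rceil,\qquad \Delta:=4h|A|,
\]
and fix a rooted binary tree $B$ of height at most $h$ whose leaves are the keys. An \emph{item} is a rooted binary tree on a set of leaves other than $\rho$ that includes at least one key. Let $\mathcal F$ be a nonempty family of items with disjoint leaf sets. Restrict $B$ to the first keys of these items, suppressing vertices with one child, and then replace each of those keys by its item. Denote the resulting tree by $H(\mathcal F)$. Each item is a subtree of $H(\mathcal F)$ whose root has depth at most $h$. We call the part of $H(\mathcal F)$ above the items the \emph{hub}.

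The two input trees are
\[
 T:=H(\{U_v:v\in V\}),\qquad T':=H(\{U'_v:v\in V\}).
\]
Every arc has one tail and one head, so each tree contains every token exactly once. Both trees can be built in time polynomial in $n$.

\subsection{Gadget costs}\label{subsec:upper}

To \emph{merge} two items $P,Q\in\mathcal F$ is to replace them by the single item $(P,Q)$. The inverse operation is a \emph{split}. The hub makes both operations cheap.

\begin{lemma}\label{lem:hub}
If $\mathcal F'$ is obtained from $\mathcal F$ by one merge or one split, then $\dn(H(\mathcal F),H(\mathcal F'))\le2h$.
\end{lemma}

\begin{proof}
Moves are reversible, so it suffices to consider merging $P$ and $Q$. Name them so that the first key of $P$ precedes that of $Q$. Then $(P,Q)$ has the same first key as $P$, and hence
\[
 H(\mathcal F)-Q=H(\mathcal F\setminus\{Q\})=H(\mathcal F')-Q.
\]
The root of $Q$ has depth between $1$ and $h+1$ in both $H(\mathcal F)$ and $H(\mathcal F')$. By Lemma~\ref{lem:elementary}(a), each of these trees is at most $h$ moves from $(H(\mathcal F\setminus\{Q\}),Q)$.
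\end{proof}

A move inside an item does not change its first key, so it is also a single move of $H(\mathcal F)$. We can therefore describe a sequence by merges, splits and moves inside items.

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small,
  dot/.style={circle,fill,inner sep=1.3pt},
  box/.style={draw,rounded corners,inner sep=4pt}]
\begin{scope}
  \node at (-1.6,0) {before};
  \node[box,fill=blue!10] (p) at (0,0) {$P_v$};
  \node[box,fill=orange!18] (q) at (7.8,0) {$Q_v$};
  \draw (p)--(3.2,0); \draw[dashed] (3.2,0)--(4.6,0); \draw (4.6,0)--(q);
  \foreach \x/\i in {1.5/1,2.7/2,5.1/{\ell_v}}{
    \node[dot] at (\x,0) {};
    \draw (\x,0)--(\x,-0.4) node[below] {$c_{v,\i}$};}
  \node[dot] at (6.3,0) {};
  \draw (6.3,0)--(6.3,0.4) node[above] {hub};
\end{scope}
\begin{scope}[yshift=-2.2cm]
  \node at (-1.6,0) {after};
  \node[box,fill=blue!10] (p2) at (0,0) {$P_v$};
  \node[box,fill=orange!18] (q2) at (7.8,0) {$Q_v$};
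  \draw (p2)--(4.4,0); \draw[dashed] (4.4,0)--(5.8,0); \draw (5.8,0)--(q2);
  \foreach \x/\i in {2.7/1,3.9/2,6.3/{\ell_v}}{
    \node[dot] at (\x,0) {};
    \draw (\x,0)--(\x,-0.4) node[below] {$c_{v,\i}$};}
  \node[dot] at (1.5,0) {};
  \draw (1.5,0)--(1.5,0.4) node[above] {hub};
\end{scope}
\end{tikzpicture}
\caption{One pass along a leg. Sliding the hub across $\ell_v$ leaves turns $(U_v,Q_v)$ into $(P_v,U'_v)$.}
\label{fig:pass}
\end{figure}

\begin{lemma}\label{lem:upper}
For every acyclic set $S\subseteq V$, we have $\dn(T,T')\le2W-\ell(S)+\Delta$.
\end{lemma}

\begin{proof}
Start from the family $\{U_v:v\in V\}$. A token is \emph{free} if it forms an item on its own. Let $\widehat U_v:=c_{v,1}\cdot c_{v,2}\cdots c_{v,\ell_v}$, which equals $U_v-P_v$. We proceed in three phases.

\emph{Phase 1.} Take each $v\notin S$ in turn. The subtree $P_v$ has depth $\ell_v$ in $U_v$, so by Lemma~\ref{lem:elementary}(a), $\ell_v-1$ moves turn $U_v$ into $(\widehat U_v,P_v)$. Split this item, and then split $P_v$ completely. These $|O_v|$ splits free all tokens of $O_v$.

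\emph{Phase 2.} Take the vertices $v\in S$ in a topological order of the subgraph induced by $S$. The tail of each arc in $I_v$ either lies outside $S$ or precedes $v$, so its token has been freed. A token is merged only when its head is processed, so all tokens of $I_v$ are still free. Use $|I_v|$ merges to assemble $Q_v$ and then $(U_v,Q_v)$. By Lemma~\ref{lem:elementary}(b), $\ell_v$ moves turn this item into $(P_v,U'_v)$; see Figure~\ref{fig:pass}. Then $|O_v|$ splits separate $U'_v$ and free the tokens of $O_v$.

\emph{Phase 3.} Take each $v\notin S$ in turn. By now every token has been freed, and those of $I_v$ are still free. Use $|I_v|$ merges to assemble $(\widehat U_v,Q_v)$. By Lemma~\ref{lem:elementary}(b), $\ell_v-1$ moves turn this item into
\[
 (c_{v,1},\ Q_v\cdot c_{v,\ell_v}\cdots c_{v,2})=U'_v.
\]

The final family is $\{U'_v:v\in V\}$, and every tree that we treated as an item contains a key. At most $\ell(S)+2\ell(V\setminus S)=2W-\ell(S)$ moves were made inside items. There were $\sum_v(|O_v|+|I_v|)=2|A|$ merges and splits, and by Lemma~\ref{lem:hub} they cost at most $4h|A|=\Delta$ moves.
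\end{proof}

\subsection{From sequences to partitions}\label{subsec:lower}

We now consider an arbitrary sequence of moves, which need not respect the legs or the hub. For $v\in V$ and $i\in[\ell_v]$, define
\[
 C_{v,i}:=O_v\cup\{c_{v,1},\dots,c_{v,i}\},\qquad
 C'_{v,i}:=I_v\cup\{c_{v,i},\dots,c_{v,\ell_v}\}.
\]
Each $C_{v,i}$ is the leaf set of a subtree of $U_v$ with at least two leaves. That subtree is not all of $T$, because $|V|\ge2$. So the $C_{v,i}$ are $W$ distinct clusters of $T$. Likewise, the $C'_{v,i}$ are $W$ distinct clusters of $T'$. By~\eqref{eq:leaves}, $T'$ has exactly $n-3-W=|A|-2$ other clusters.

\begin{lemma}\label{lem:cross}
Let $u\ne v$. For all $i\in[\ell_u]$ and $i'\in[\ell_v]$, the sets $C_{u,i}$ and $C'_{v,i'}$ cross if and only if $(u,v)\in A$.
\end{lemma}

\begin{proof}
The leaf $c_{u,1}$ belongs only to the first set, and $c_{v,\ell_v}$ belongs only to the second. So the sets cross exactly when they intersect. Their intersection is $O_u\cap I_v$, which is nonempty exactly when $(u,v)$ is an arc.
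\end{proof}

\begin{lemma}\label{lem:lower}
Given a sequence of $m$ moves that turns $T$ into $T'$, one can compute, in time polynomial in $n$ and $m$, an acyclic set $S\subseteq V$ such that
\[
 m\ge2W-\ell(S)-2|A|.
\]
\end{lemma}

\begin{proof}
Follow the internal edges through the sequence. Call an edge a \emph{leg edge of $u$} if its cluster in $T$ is $C_{u,i}$ for some $i$. The vertex $u$ has an outgoing arc, so by Lemma~\ref{lem:cross} this cluster crosses a cluster of $T'$. By~\ref{f:laminar} it is not a cluster of $T'$. Hence at least one move is made on each of the $W$ leg edges.

Call a leg edge \emph{direct} if exactly one move is made on it, and let $b$ be the number of direct edges. Every move is made on a single edge, so
\begin{equation}\label{eq:count}
 m\ge b+2(W-b)=2W-b.
\end{equation}
For a direct edge $e$, let $t(e)\in[m]$ be the time of its move, and let $C(e)$ and $C'(e)$ be its clusters in $T$ and $T'$. By~\ref{f:move}, $C(e)$ crosses $C'(e)$. For distinct direct edges $e$ and $f$, we claim that
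\begin{equation}\label{eq:order}
 C(e)\text{ crosses }C'(f)\quad\Longrightarrow\quad t(e)<t(f).
\end{equation}
Indeed, $t(e)\ne t(f)$. If $t(f)<t(e)$, then immediately after move $t(f)$ the edge $e$ still has cluster $C(e)$, while $f$ already has cluster $C'(f)$. By~\ref{f:laminar}, these two sets do not cross.

We divide the direct edges into three types according to their final clusters. Let $e$ be a direct leg edge of $u$.
\begin{enumerate}[label=(\roman*)]
\item $C'(e)$ is not of the form $C'_{v,i'}$. Distinct edges have distinct final clusters, so there are at most $|A|-2$ edges of this type.

\item $C'(e)=C'_{v,i'}$ with $v\ne u$. Since $C(e)$ crosses $C'(e)$, Lemma~\ref{lem:cross} gives $(u,v)\in A$. Suppose that another edge $f$ of this type has the same pair $(u,v)$. By Lemma~\ref{lem:cross}, $C(e)$ crosses $C'(f)$ and $C(f)$ crosses $C'(e)$. Then~\eqref{eq:order} gives $t(e)<t(f)<t(e)$, which is impossible. So there are at most $|A|$ edges of this type.

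\item $C'(e)=C'_{u,i'}$ for some $i'$. Let $S$ be the set of vertices that have a leg edge of this type. A vertex $u$ has $\ell_u$ leg edges, so there are at most $\ell(S)$ edges of this type.
\end{enumerate}
Thus $b\le\ell(S)+2|A|$, and~\eqref{eq:count} gives the stated inequality.

It remains to check that $S$ is acyclic. For each $u\in S$, choose a leg edge $e_u$ of $u$ of type~(iii). If $(u,v)$ is an arc with $u,v\in S$, then $C(e_u)$ crosses $C'(e_v)$ by Lemma~\ref{lem:cross}, so $t(e_u)<t(e_v)$ by~\eqref{eq:order}. The times $t(e_u)$ increase strictly along every arc inside $S$, so $S$ induces no directed cycle. Finally, $S$ can be computed by simulating the sequence.
\end{proof}

Since $2|A|\le\Delta$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} together show that, for every admissible digraph and all lengths,
\begin{equation}\label{eq:general}
 \bigl|\,\dn(T,T')-\bigl(2W-\acy(D,\ell)\bigr)\,\bigr|\le\Delta.
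\end{equation}
The error $\Delta$ does not depend on the lengths, so scaling up the lengths makes it relatively small.

\subsection{From partitions to assignments}\label{subsec:decode}

We return to the digraph $D_{\mathcal E}$. For an assignment $F$, write $\mathbf f_j=(F(x_{j,1}),F(x_{j,2}),F(x_{j,3}))$. The upper bound in the next lemma adapts the majority decoding of~\cite{ACLDN26}.

\begin{lemma}\label{lem:decode}
$\acy(D_{\mathcal E},\ell)=L\bigl(6q+2\OPT(\mathcal E)\bigr)$.
\end{lemma}

\begin{proof}
For the lower bound, let $F$ be an optimal assignment. Let $S$ consist of all the vertices $y_x^p$ and of the copies $z_{j,\mathbf r}$ with $g(\mathbf f_j\oplus\mathbf r)=1$, that is, with $\mathbf r=\mathbf f_j$. By Lemma~\ref{lem:parity}, $S$ contains one copy of each satisfied equation and no copy of any other equation. Hence $\ell(S)=6qL+2L\val(F)$.

Order $S$ by listing first all the vertices $y_x^{F(x)}$, then the copies, and then all the vertices $y_x^{1-F(x)}$. No arc joins two copies in $S$, and no arc joins two variable vertices. In a copy that belongs to $S$, every occurrence of $x$ has polarity $F(x)$. So every arc inside $S$ leads from some $y_x^{F(x)}$ to a copy, or from a copy to some $y_x^{1-F(x)}$. All these arcs point forward, so $S$ is acyclic.

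For the upper bound, let $S$ be any acyclic set. Two copies of one equation form a cycle, so $S$ contains at most one copy of each equation. For $x\in\mathcal X$ and $p\in\{0,1\}$, let $n_x^p$ be the number of occurrences $(j,t)$ of $x$ for which $S$ contains a copy $z_{j,\mathbf r}$ with $r_t=p$. Then $n_x^0+n_x^1\le\occ(x)$. Choose $F(x)$ so that $n_x^{F(x)}\ge n_x^{1-F(x)}$, and set
\[
 \mu_x:=n_x^{1-F(x)}\le\occ(x)/2,\qquad \mu:=\sum_{x\in\mathcal X}\mu_x.
\]

Consider the copies in $S$. A copy $z_{j,\mathbf r}$ with $\mathbf r=\mathbf f_j$ belongs to an equation that $F$ satisfies, so there are at most $\val(F)$ such copies. Every other copy in $S$ has an occurrence $(j,t)$ with $r_t\ne F(x_{j,t})$, and this occurrence is counted in $\mu$. Different copies in $S$ give different occurrences. Therefore the copies in $S$ have total length at most
\begin{equation}\label{eq:copies}
 2L\bigl(\val(F)+\mu\bigr).
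\end{equation}

Next consider a variable $x$ with $\mu_x>0$. Both $n_x^0$ and $n_x^1$ are positive. So $S$ contains a copy $z$ in which $x$ occurs with polarity $0$ and a copy $z'$, possibly equal to $z$, in which it occurs with polarity $1$. The digraph contains the closed walk
\[
 y_x^0\longrightarrow z\longrightarrow y_x^1\longrightarrow z'\longrightarrow y_x^0.
\]
Hence $S$ omits $y_x^0$ or $y_x^1$, and the omitted vertex has length $L\occ(x)\ge2L\mu_x$. Summing over the variables, the variable vertices in $S$ have total length at most
\begin{equation}\label{eq:variables}
 6qL-2L\mu.
\end{equation}
Adding~\eqref{eq:copies} and~\eqref{eq:variables} gives $\ell(S)\le L(6q+2\val(F))\le L(6q+2\OPT(\mathcal E))$.
\end{proof}

\subsection{Optimum value and hardness proofs}\label{subsec:final}

Fix a rational constant $0<\delta<1$, and set
\[
 L:=\bigl\lceil\,144\,\lceil\log(46q)\rceil/\delta\,\bigr\rceil.
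\]
Let $T_{\mathcal E}$ and $T'_{\mathcal E}$ be the trees built from $D_{\mathcal E}$ with this value of $L$.

\begin{lemma}\label{lem:affine}
The trees $T_{\mathcal E}$ and $T'_{\mathcal E}$ can be built in polynomial time. They have $n$ leaves, where $14qL\le n\le(14+\delta)qL$, and
\[
 \bigl|\,\dn(T_{\mathcal E},T'_{\mathcal E})-L\bigl(22q-2\OPT(\mathcal E)\bigr)\,\bigr|\le\delta qL.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:sizes} and~\eqref{eq:leaves}, we have $14qL\le n\le14qL+37q$, and $37\le\delta L$. In particular $n=O(q\log q)$, so the construction takes polynomial time. Also, $\Delta\le144q\lceil\log(46q)\rceil\le\delta qL$. By Lemma~\ref{lem:decode},
\[
 2W-\acy(D_{\mathcal E},\ell)=28qL-L\bigl(6q+2\OPT(\mathcal E)\bigr)=L\bigl(22q-2\OPT(\mathcal E)\bigr).
\]
The last claim now follows from~\eqref{eq:general}.
\end{proof}

Compose this construction with the reduction of Theorem~\ref{thm:lin}, using the same $\delta$. A formula $\varphi$ of size $N$ becomes a pair of trees with $n\le N^{1+o(1)}$ leaves, and their distance $d$ satisfies
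\begin{equation}\label{eq:gap}
 d\le(20+3\delta)qL\ \text{ if $\varphi$ is satisfiable},
 \qquad
 d\ge(21-3\delta)qL\ \text{ otherwise}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\varepsilon\le1/20$. Choose $\delta\le\varepsilon$. Then
\[
 (21/20-\varepsilon)(20+3\delta)\le21-20\varepsilon+4\delta<21-3\delta.
\]
By~\eqref{eq:gap}, a $(21/20-\varepsilon)$-approximation uses fewer than $(21-3\delta)qL$ moves if and only if $\varphi$ is satisfiable.
\end{proof}

The same instances give the additive bound.

\AdditiveTheorem*

\begin{proof}
Choose $\delta<(1-14\varepsilon)/7$. If $\varphi$ is satisfiable, then~\eqref{eq:gap} and Lemma~\ref{lem:affine} give
\[
 d+\varepsilon n\le\bigl(20+3\delta+\varepsilon(14+\delta)\bigr)qL\le(20+14\varepsilon+4\delta)qL<(21-3\delta)qL.
\]
Otherwise every sequence has at least $(21-3\delta)qL$ moves. So an approximation with additive error $\varepsilon n$ decides whether $\varphi$ is satisfiable.
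\end{proof}

Finally, we use the size of the instances.

\ETHTheorem*

\begin{proof}
By Lemma~\ref{lem:affine}, our instances satisfy $d\le23qL\le2n$. An algorithm with either running time therefore takes time $2^{O(n^{1-\eta})}$ on them. As in the proof of Theorem~\ref{thm:main}, it decides whether $\varphi$ is satisfiable. Since $n\le N^{1+o(1)}$, the total time is at most $2^{N^{1-\eta/2}}$ for large $N$. This contradicts the Exponential Time Hypothesis.
\end{proof}

\section{Larger Factors from Graph Problems}\label{sec:larger}

We now apply the tree construction to other digraphs, giving every vertex the same length. For an undirected graph $G$, let $\tau(G)$ be the size of a minimum vertex cover. We use the following preprocessing step.

\begin{theorem}[Nemhauser and Trotter~\cite{NT75}]\label{thm:nt}
Given a graph $G_0$, one can find in polynomial time a vertex set $V_1$ and an induced subgraph $G$ of $G_0-V_1$ with the following properties. Adding $V_1$ to any vertex cover of $G$ gives a vertex cover of $G_0$. Moreover, $\tau(G_0)=|V_1|+\tau(G)$ and $|V(G)|\le2\tau(G)$.
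\end{theorem}

\CoverTheorem*

\begin{proof}
We may assume $1\le\gamma\le2$, since vertex cover has a $2$-approximation. By Theorem~\ref{thm:nt}, it suffices to approximate the vertex cover of a graph $G$ with $k\le2\tau$ vertices, where $\tau=\tau(G)$. Deleting isolated vertices preserves this inequality. So we may assume that $G$ has none and that $\tau\ge1$.

Replace each edge of $G$ by two opposite arcs. The resulting digraph is admissible, and its acyclic sets are exactly the independent sets of $G$. Give every vertex length $L=\lceil3\Delta/\eta\rceil$, and build $T$ and $T'$. They have polynomially many leaves. A largest independent set has $k-\tau$ vertices, so Lemma~\ref{lem:upper} gives $\dn(T,T')\le(k+\tau)L+\Delta$.

Run the $\gamma$-approximation and apply Lemma~\ref{lem:lower} to its output. We obtain an independent set $S$ with
\[
 (2k-|S|)L-\Delta\le\gamma\bigl((k+\tau)L+\Delta\bigr).
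\]
The complement of $S$ is a vertex cover. Dividing by $L$ and using $(\gamma+1)\Delta/L\le\eta$, we bound its size by
\[
 k-|S|\le\gamma\tau+(\gamma-1)k+\eta\le(3\gamma-2+\eta)\tau.\qedhere
\]
\end{proof}

In the instances just used, an acyclic set contains at most half of the vertices. A larger gap needs digraphs in which it may contain almost all of them. These are supplied by Svensson's hardness theorem for directed feedback vertex set, which we state in terms of the complementary sets.

\begin{theorem}[Svensson~\cite{Svensson13}]\label{thm:svensson}
Assume the Unique Games Conjecture. For every $\eta>0$, it is NP-hard to distinguish $k$-vertex digraphs that have an acyclic set of at least $(1-\eta)k$ vertices from those in which every acyclic set has at most $\eta k$ vertices.
\end{theorem}

\UGTheorem*

\begin{proof}
Choose $0<\eta<1/4$ with $(2-\varepsilon)(1+4\eta)<2-4\eta$. Let $D_0$ be a $k$-vertex instance from Theorem~\ref{thm:svensson}, and let $a$ be the size of its largest acyclic set. We may assume $k\ge1/\eta$, since smaller instances can be solved directly.

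We first make the digraph admissible. Discard repeated arcs, and delete every vertex that has a loop. Such a vertex lies in no acyclic set. If more than $\eta k$ vertices are deleted, then $a<(1-\eta)k$, and we report the second case. Otherwise, add a new vertex with arcs to and from every remaining vertex. The resulting digraph $D$ is admissible. The only acyclic set containing the new vertex is a singleton, and $a\ge1$, so the largest acyclic set of $D$ still has size $a$. The number $k'$ of vertices of $D$ satisfies $(1-\eta)k\le k'\le(1+\eta)k$.

Give every vertex length $L=\Delta$, and build $T$ and $T'$. By~\eqref{eq:general}, their distance differs from $(2k'-a)L$ by at most $L\le\eta kL$. Hence
\begin{itemize}
\item if $a\ge(1-\eta)k$, then $\dn(T,T')\le(1+4\eta)kL$, and
\item if $a\le\eta k$, then $\dn(T,T')\ge(2-4\eta)kL$.
\end{itemize}
By the choice of $\eta$, a $(2-\varepsilon)$-approximation distinguishes the two cases.
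\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that, unless P = NP, the NNI distance has neither a PTAS nor an additive approximation scheme. The majority argument developed for the Ulam median carries over to trees once the choice between one and two passes along a leg is used as the local score. The resulting reduction has almost linear size, and it also gives a short new proof that the NNI distance is NP-hard to compute.

The factor $2$ is the limit of our counting argument. If $s$ clusters of one tree are missing from the other, then the distance is at least $s$, and charging at most two moves to each of them never certifies more than $2s$. Narrowing the gap between $2$ and $O(\log n)$ from below therefore needs a different lower bound on the number of moves. Our trees also route tokens between arbitrary legs, which is impossible when the leaves must stay in a fixed order. The construction therefore says nothing about the approximability of rotation distance.

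\paragraph*{AI Disclosure.} This paper, including its proofs, was produced by an AI system. The arguments have not been formally verified or independently refereed.

\end{document}
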